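# Sharp $L^p$–$L^{p'}$ exponents for oscillatory convolution operators on all smooth surfaces in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical order for $L^p\to L^{p'}$ boundedness of $e^{i\varphi(D)}a_k(D)$ on $\mathbb R^3$, for every smooth real phase $\varphi$ homogeneous of degree one and every $1\le p\le2$. No assumption is made on curvature, height or analyticity, and Condition (R) is not needed. In many cases we also prove boundedness at the critical order.

## 1. Introduction

Let $\varphi\in C^\infty(\mathbb R^3\setminus0)$ be real and positively homogeneous of degree one. Let $a_k$ be smooth, and homogeneous of degree $-k$ for large $\xi$. The operators $M_k=e^{i\varphi(D)}a_k(D)$ arise in the Cauchy problem for strictly hyperbolic equations.

For $v\ne0$ and $1\le p\le2$, let $k_p(v)$ be the infimum of those $k$ for which $M_k:L^p\to L^{p'}$ is bounded for all $a_k$ supported in some conic neighbourhood of $v$. The global critical order is $\max_v k_p(v)$. Throughout,
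$$\theta=\tfrac1p-\tfrac1{p'}=2\left(\tfrac1p-\tfrac12\right).$$

Take $v=(0,0,1)$ and put
$$\phi(y)=\varphi(y,1)-\nabla\varphi(v)\cdot(y,1),\qquad y\in\mathbb R^2 .$$
Then $\phi(0)=0$ and $\nabla\phi(0)=0$. The papers [1, 3] normalize $\nabla\varphi(v)=v$ and write $\Sigma=\{\varphi=1\}$ as the graph of $1+\phi_\Sigma$. In that case $\phi(y)=\varphi(y,1)-\varphi(y,1+\phi_\Sigma(y))$ is $\phi_\Sigma$ times a nonvanishing smooth function. So the two functions have the same Newton polygon in all coordinates.

### Newton polygons

The Newton polygon $\mathcal N(\phi)$ is the convex hull of the quadrants $\alpha+\mathbb R_+^2$ with $\partial^\alpha\phi(0)\neq0$. The *Newton distance* is the least $t$ with $(t,t)\in\mathcal N(\phi)$, and the *principal face* is the smallest face containing that point. The *polynomial of a compact face* is the sum of the Taylor terms on it.

The *height* $h$ is the supremum of the Newton distance over smooth local coordinates. The *linear height* $d$ is the supremum over linear coordinates. Thus $1\le d\le h$. If $\phi$ vanishes to infinite order, we set $d=h=\infty$.

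When $d<h$, we use the following facts, due to Varchenko [12] in the analytic case and to Ikromov and Müller [4], [6, Ch. 1] in the smooth case.

**(N1)** After a linear change of $y$, the principal face of $\phi$ is a compact edge on the line $\alpha_1+m\alpha_2=(m+1)d$, with an integer $m\ge2$. Its polynomial $\Pi$ has a real factor $y_2-by_1^m$, $b\ne0$, of exact multiplicity $B_0>d$. There is a smooth $\psi(y_1)=by_1^m+O(y_1^{m+1})$ such that
$$\phi^a(y_1,u)=\phi(y_1,u+\psi(y_1))$$
has Newton distance $h$.

**(N2)** If the principal face of $\phi^a$ is a compact edge, its polynomial vanishes to order at most $h$ along the unit circle.

### Previous results

Sugimoto [11] proved upper bounds for analytic surfaces with a nonvanishing principal curvature. Ikromov and Ikromova [3] studied smooth surfaces of this kind, for which $\phi^a$ has the form $u^2b_1(y_1,u)+b_0(y_1)$, with $b_1(0)\neq0$ and $b_0$ vanishing to order $n\le\infty$. They proved $k_p(v)=(5-\frac2n)(\frac1p-\frac12)$ when $2m\ge n$. For $2m<n$ they proved
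$$k_p(v)=\max\Big\{\big(5-\tfrac1m\big)\big(\tfrac1p-\tfrac12\big),\ \big(6-\tfrac{2(m+1)}n\big)\big(\tfrac1p-\tfrac12\big)-\tfrac12+\tfrac mn\Big\}.\tag{1}$$
In the arXiv version, (1) requires $m\ge3$ and Condition (R), which says that $b_0\equiv0$ if $n=\infty$.

Akramov and Ikromov [1] proved
$$(3-1/d)\,\theta\le k_p(v)\le(3-1/h)\,\theta,$$
which settles the case $d=h$. They also found $k_p(v)$ when both principal curvatures vanish and $h\le2$, under Condition (R). Both [1] and [3] assume $\varphi\neq0$. To my knowledge, the case $d<h$, $h>2$ has remained open, as has the case where (R) fails.

### New results

If $d=h$, put $\gamma(\theta)=\theta/h$. If $d<h$, write $\mathcal N=\mathcal N(\phi^a)$ and put
$$\mathcal W=\{\kappa\in\mathbb R^2:\ \kappa_2\ge m\kappa_1\ge0,\ \ \kappa\cdot\alpha\ge1\text{ for all }\alpha\in\mathcal N\},$$
$$\gamma(\theta)=\min_{\kappa\in\mathcal W}\big\{(m+1)\kappa_1\theta+\kappa_2-m\kappa_1\big\}.\tag{2}$$

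**Theorem 1.** *For every $\varphi$, every $v$ and every $1\le p\le2$,*
$$k_p(v)=3\theta-\gamma(\theta).$$
*One conic neighbourhood of $v$ serves for all $p$ and all $k>k_p(v)$.*

The minimum in (2) is attained at a vertex of $\mathcal W$. So for $d<h$ the theorem says
$$k_p(v)=\max\Big\{\big(6-\tfrac2d\big)\big(\tfrac1p-\tfrac12\big),\ \max_l\Big[\big(6-2(m+1)\kappa_1^l\big)\big(\tfrac1p-\tfrac12\big)+m\kappa_1^l-\kappa_2^l\Big]\Big\}.$$
Here $\kappa^l\cdot\alpha=1$ runs over the lines that contain an edge of $\mathcal N$, possibly the horizontal one, and satisfy $\kappa^l_2>m\kappa^l_1$.

Taking $d=\frac{2m}{m+1}$ and $\kappa^1=(\frac1n,\frac12)$ gives (1) for all $m\ge2$, without Condition (R). The earlier formulas have at most two linear pieces in $1/p$. In general any number can occur: $\phi=u^B\prod_{j=1}^L(u-y_1^{2+j})$, with $u=y_2-y_1^2$ and $B$ large, gives $L+2$ pieces.

**Theorem 2 (endpoint).** *Suppose $d<h$, $1<p\le2$ and $\gamma(\theta)<1/h$. Suppose also that $p<6/5$, or that $\Pi$ is not of the form $c(y_2-by_1^2)^{B_0}$. Then $M_k:L^p\to L^{p'}$ is bounded at $k=k_p(v)$, for $a_k$ supported in a small conic neighbourhood of $v$.*

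The condition $\gamma(\theta)<1/h$ holds for all $p>1$ if the principal face of $\phi^a$ is compact (see the proof of Lemma 9). We make no claim about the remaining endpoints.

### Method

The upper bounds in [1, 3, 11] come from $L^q$ norms of the kernel. We instead estimate the operator directly at $p=6/5$. There its norm is controlled by the area of the largest parallelogram on which the phase is essentially affine (Proposition 6).

The idea of decoupling near the zero set of the Hessian determinant and iterating comes from Li and Yang [8] and Li [7]. The decomposition around $y_2=\psi(y_1)$ and the curved Knapp sets follow Ikromov and Müller [6]. The slicing in Lemma 3 is a known device in restriction theory; see [9]. The classical tools we use can be found in [10].

## 2. Tools

Phases are real. Implicit constants may depend on $\varepsilon$, and are uniform when phases and amplitudes range over bounded subsets of $C^\infty$. Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\chi_1(t)=\chi(t)-\chi(2t)$.

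### Multiplier norms

Write $[\mu]_\theta=\|\mu(D)\|_{L^p\to L^{p'}}$. We use the following standard facts.

* $[\mu]_0=\|\mu\|_\infty$, $[\mu]_1=\|\check\mu\|_\infty$, and $[\mu]_\theta$ is log-convex in $\theta$. Hence $[\mu]_\theta\lesssim\|\mu\|_\infty|\operatorname{supp}\mu|^\theta$.
* $[\mu\circ L^{-1}]_\theta=|\det L|^\theta[\mu]_\theta$ for invertible affine $L$. Multiplying $\mu$ by $e^{i\ell}$, with $\ell$ affine, does not change the norm.
* $[a\mu]_\theta\le\|\check a\|_1[\mu]_\theta$.
* $[1_P\mu]_{2/3}\le C_0[\mu]_{2/3}$ for all parallelograms $P$, by M. Riesz's theorem.

Let $S_j$ be multipliers with real symbols equal to $1$ on $\operatorname{supp}\mu_j$, and suppose $\|\sum S_jf_j\|_{p'}\le D_0(\sum\|f_j\|_{p'}^2)^{1/2}$. Apply this inequality and its dual to $\sum S_j\mu_j(D)S_j$. This gives
$$\Big[\sum\mu_j\Big]_\theta\le D_0^2\sup_j[\mu_j]_\theta.\tag{3}$$
By Littlewood–Paley theory, (3) holds with $D_0\lesssim1$ when $\theta<1$ and the $\mu_j$ are supported in dyadic annuli, isotropic or not.

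We also use the Bourgain–Demeter theorem [2]. Let $\Psi$ be bounded in $C^3$ on an interval, with $|\Psi''|\gtrsim1$. If $\hat f_j$ is supported in the *cap*
$$\{|y_1-jw^{1/2}|\le Cw^{1/2},\ |y_2-\Psi(y_1)|\le Cw\},$$
then $\|\sum f_j\|_6\lesssim w^{-\varepsilon}(\sum\|f_j\|_6^2)^{1/2}$. By (3), multipliers $\mu_j$ supported in these caps satisfy
$$\Big[\sum\mu_j\Big]_{2/3}\lesssim w^{-\varepsilon}\sup_j[\mu_j]_{2/3}.\tag{4}$$

**Lemma 3.** *If a multiplier $\mu$ on $\mathbb R^3$ is supported where $|\xi_3|\le C$, then $[\mu]_\theta\lesssim\sup_{\xi_3}[\mu(\cdot,\xi_3)]_\theta$.*

*Proof.* Let $S$ be the supremum and $\mathcal F$ the Fourier transform in $x_3$. In mixed norms we list the outer norm first. The Hausdorff–Young, Minkowski and Hölder inequalities give
$$\|\mu(D)f\|_{p'}\lesssim\|\mathcal F\mu(D)f\|_{L^p_{\xi_3}L^{p'}_{x'}}\lesssim S\|\mathcal Ff\|_{L^{p'}_{\xi_3}L^p_{x'}}\le S\|\mathcal Ff\|_{L^p_{x'}L^{p'}_{\xi_3}}\lesssim S\|f\|_p.\qquad\square$$

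### Oscillatory integrals

Call $\beta$ a *stable exponent* for $\Phi_0$ at a point of $\mathbb R^2$ if
$$\Big|\int e^{i\Lambda\Phi}a\Big|\lesssim\Lambda^{-\beta}\qquad(\Lambda\ge1)$$
for all $a$ supported sufficiently near the point and all $\Phi$ sufficiently near $\Phi_0$ in $C^\infty$. This notion does not depend on coordinates. Integration by parts, van der Corput's lemma and stationary phase give these rules.

* **(S0)** At a noncritical point every $\beta$ is stable. At a nondegenerate critical point, $1$ is stable.
* **(S1)** If a directional derivative of order $j\ge2$ is nonzero, $1/j$ is stable.
* **(S2)** Suppose $\partial_2\Phi_0=0\ne\partial_2^2\Phi_0$. If the critical value in the second variable, as a function of the first, has a nonzero derivative of order $j\ge2$, then $1/2+1/j$ is stable.

**Lemma 4.** *Let $\Phi_0(y,\tau)=f(y)+\tau^Be(y,\tau)$, where $B\ge2$, $e(0,0)\ne0$ and $(f''(0),f'''(0))\ne(0,0)$. Then $3/(2B)$ is stable at the origin.*

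*Proof.* If $B=2$, (S2) gives $5/6$. If $B\ge3$ and $f''(0)\neq0$, (S1) gives $1/2$. So, by (S0), we may assume $B\ge3$ and $f'(0)=f''(0)=0\neq f'''(0)$.

Suppose $B=3$. The map $(\partial_y^2\Phi_0,\partial_\tau^2\Phi_0)$ vanishes at the origin and has invertible differential there. So for $\Phi$ near $\Phi_0$, the quantity $|\Phi_{yy}|+|\Phi_{\tau\tau}|$ is comparable to the distance from some point. Take a Whitney decomposition about that point. For each dyadic $\rho\lesssim1$ it has $O(1)$ squares of side $\sim\rho$, and on each of them one of the two derivatives is $\gtrsim\rho$ in size. Van der Corput's lemma bounds the integral by $\sum_\rho\rho(\Lambda\rho)^{-1/2}\lesssim\Lambda^{-1/2}$.

Suppose $B\ge4$. Let $y=Y(\tau)$ solve $\Phi_{yy}=0$, and put $\tilde\Phi(x,\tau)=\Phi(Y(\tau)+x,\tau)$. For $\Phi=\Phi_0$ we have $Y=O(\tau^B)$, so $\partial_\tau^B\tilde\Phi(0,0)\ne0$. Hence nearby phases satisfy $|\partial_\tau^B\tilde\Phi|\gtrsim1$ and $|\partial_x^2\tilde\Phi|\sim|x|$.

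Apply van der Corput's lemma in $\tau$ where $|x|\le\rho$, and in $x$ elsewhere. This gives the bound $\rho\Lambda^{-1/B}+(\Lambda\rho)^{-1/2}$. For $\rho=\Lambda^{-1/(2B)}$ this is $O(\Lambda^{-3/(2B)})$, since $2B\ge7$. $\square$

## 3. Flat parallelograms control the $L^{6/5}\to L^6$ norm

In this section $[\,\cdot\,]=[\,\cdot\,]_{2/3}$ and $Q=[-1,1]^2$. We write $2P$ for the concentric double of $P$.

A parallelogram $R$ is *flat* for $F$ if $\sup_R|F-\ell|\le1$ for some affine $\ell$. Let $\mathcal A(F,\Omega)$ be the supremum of the areas of flat parallelograms contained in $\Omega$.

**Lemma 5.** *Let $q\ne0$ be a real polynomial with zero set $Z$, and let $\varepsilon>0$. There are $\eta\in C_c^\infty(\operatorname{int}(2Q)\setminus Z)$ and finitely many parallelograms $P$, with $2P\subset2Q$ and $|P|\le|Q|/2$, such that for all bounded $\mu$,*
$$[1_Q\mu]\le C_0[\eta\mu]+\max_P\,(|Q|/|P|)^\varepsilon[1_P\mu].$$

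*Proof.* By Bézout's theorem, each nonlinear irreducible factor of $q$ has finitely many singular or inflection points, and distinct factors have finitely many common zeros. Draw a line through each of these points, and add the lines contained in $Z$. We obtain a finite union of lines $L$ such that $Z\setminus L$ is a smooth curve with nonvanishing curvature.

*The lines.* Cut $L\cap Q$ into $J$ segments of length at most $1/10$. Surround each by a concentric rectangle $P_j$ of length $1/5$ and small width $r$. Let $\beta_j$ be an affine copy of a fixed bump function, supported in $P_j$ and equal to $1$ near the segment. Put $\beta=1-\prod(1-\beta_j)$. Expanding the product gives $[\beta\mu]\le C_J\max_j[1_{P_j}\mu]$, with $C_J$ independent of $r$. Fix $r$ so small that $C_0C_J\le\frac12(|Q|/|P_j|)^\varepsilon$.

*The curved part.* The set $K=Z\cap Q\cap\operatorname{supp}(1-\beta)$ is a compact subset of $Z\setminus L$. Choose finitely many $\zeta_i\in C_c^\infty(\frac54Q)$ with $\sum\zeta_i=1$ near $K$. Choose them so that, near $\operatorname{supp}\zeta_i$ and after possibly exchanging coordinates, $Z$ is a graph $y_2=g_i(y_1)$ with $g_i''\ne0$. Put
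$$\beta'=(1-\beta)\sum_i\zeta_i\,\chi\big((y_2-g_i(y_1))/w\big).$$
A partition of unity in $y_1$ at scale $w^{1/2}$ splits each summand into bump functions adapted to parallelograms $P$ of area $\sim w^{3/2}$. By (4), $[\beta'\mu]\le C_rw^{-\varepsilon}\max_P[1_P\mu]$. Fix $w$ so small that $C_0C_rw^{-\varepsilon}\le\frac12(|Q|/|P|)^\varepsilon$ and these $P$ have diameter at most $1/10$.

Now $\beta+\beta'=1$ near $Z\cap Q$. So $1_Q=1_Q(\beta+\beta'+\eta)$ for some $\eta$ as in the statement, and the inequality follows. $\square$

**Proposition 6.** *For every real polynomial $F$ of degree at most $N$ and every $0<\varepsilon<2/3$,*
$$[1_Qe^{iF}]\le C_{N,\varepsilon}\,\mathcal A(F,2Q)^{2/3-\varepsilon}.$$

*Proof.* Write $\mathcal A=\mathcal A(F,2Q)$. We first prove
$$[1_Qe^{iF}]\le C_{N,\varepsilon}\mathcal A^{2/3}+\max_P\,(|Q|/|P|)^\varepsilon[1_Pe^{iF}]\tag{5}$$
for some finite family of parallelograms with $2P\subset 2Q$ and $|P|\le|Q|/2$.

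Let $\lambda=\sup_Q|F''|$, using the Hilbert–Schmidt norm. If $\lambda\le1$, then $\mathcal A\gtrsim1$ and (5) is trivial. Otherwise remove the affine part of $F$ and write $F=\lambda f$. Put
$$H=\det f'',\qquad\sigma=\sup_Q|H|,\qquad q=|f''|^2H/\sigma,$$
with $q=|f''|^2$ if $\sigma=0$. On $2Q$, all derivatives of $f$ are $O(1)$ and all derivatives of $H$ are $O(\sigma)$. Also $\sup_Q|q|\sim1$, because $q$ is a product of normalized polynomials of bounded degree.

Thus $q$ lies in a fixed compact set of nonzero polynomials. Apply Lemma 5 to each $q_0$ in this set. All polynomials near $q_0$ are bounded away from zero on the support of the resulting $\eta$. So finitely many outputs of Lemma 5 suffice, and we can choose one with $|q|\gtrsim1$ on $\operatorname{supp}\eta$. On that support, $|f''|\gtrsim1$ and $|H|\gtrsim\sigma$.

Consider the kernel $\int\eta e^{i\lambda(f+z\cdot y)}dy$. After localizing and rotating, we may assume $|f_{22}|\gtrsim1$. Apply stationary phase in $y_2$. The resulting phase in $y_1$ has second derivative $\lambda H/f_{22}$, so van der Corput's lemma gives
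$$[\eta e^{iF}]_1\lesssim\lambda^{-1/2}(1+\lambda\sigma)^{-1/2}.\tag{6}$$

We next find a flat rectangle of comparable area. Take $y^0\in Q$ with $|f''(y^0)|=1$. Rotate so that $f_{12}(y^0)=0$ and $|f_{22}(y^0)|\ge1/2$. Near $y^0$ put $\omega=f_{12}/f_{22}$ and $e=H/f_{22}$, so that
$$f_{12}=\omega f_{22},\qquad f_{11}=\omega^2f_{22}+e.$$
The identity $\partial_2f_{11}=\partial_1f_{12}$ becomes
$$\partial_1\omega=\omega\,\partial_2\omega+(\partial_2e)/f_{22}=O(|\omega|+\sigma).$$
By Gronwall's inequality, $\omega=O(\sigma)$ on a horizontal segment of length $\sim1$ through $y^0$. Hence $f_{11}$ and $f_{12}$ are $O(\sigma)$ there. By Taylor's formula, $f(y^0+x)$ differs from an affine function by $O(\sigma x_1^2+\sigma|x_1x_2|+x_2^2)$.

So the rectangle $|x_1|\le c(1+\lambda\sigma)^{-1/2}$, $|x_2|\le c\lambda^{-1/2}$ is flat for $F$, and the right side of (6) is $O(\mathcal A)$. Interpolation with $\theta=0$ gives $[\eta e^{iF}]\lesssim\mathcal A^{2/3}$. This proves (5).

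For $2P\subset2Q$, put $X(P)=|P|^{-\varepsilon}[1_Pe^{iF}]$. Affine rescaling of (5) gives
$$X(P)\le C|P|^{-\varepsilon}\mathcal A^{2/3}+\max_{P'}X(P'),\qquad 2P'\subset2P,\quad|P'|\le|P|/2.$$
Iterate from $Q$, and stop as soon as $|P|\le\mathcal A$. At that point $X(P)\lesssim|P|^{2/3-\varepsilon}\le\mathcal A^{2/3-\varepsilon}$. Along each branch the areas decrease geometrically, so the other terms also sum to $O(\mathcal A^{2/3-\varepsilon})$. $\square$

**Corollary 7.** *Let $\Omega$ be bounded and open, let $G\in C^\infty(\Omega)$, and let $a$ be smooth and supported in a fixed compact subset of $\Omega$. For $\Lambda\ge1$ and $0<\varepsilon<2/3$,*
$$[ae^{i\Lambda G}]\lesssim\Lambda^\varepsilon\mathcal A(\Lambda G/2,\Omega)^{2/3-\varepsilon}.$$

*Proof.* Take $N>2/\varepsilon$. Split $a$ into $O(\Lambda^{2/N})$ bump functions $a_S$ supported in squares $S$ of side $c\Lambda^{-1/N}$. Let $T_S$ be the Taylor polynomial of $G$ of degree $N-1$ at the centre of $S$.

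For small $c$ we have $2S\subset\Omega$ and $\Lambda|G-T_S|\le1$ on $2S$. Hence $\mathcal A(\Lambda T_S,2S)\le\mathcal A(\Lambda G/2,\Omega)$. Also $a_Se^{i\Lambda(G-T_S)}$ is a bump function adapted to $S$, so $[a_Se^{i\Lambda G}]\lesssim[1_Se^{i\Lambda T_S}]$. Apply Proposition 6, rescaled to $S$, and sum. $\square$

## 4. Thin curved strips

Fix an integer $m\ge2$, real numbers $b\ne0$, $n>m$ and $\nu>0$, and a real polynomial $g$ of degree at least $2$. Fix a point $(y_1^0,t^0)$ with $y_1^0\neq0$. Put
$$G_0(y_1,t)=|y_1|^ng(t|y_1|^{-\nu}),\qquad\tau_0=t^0|y_1^0|^{-\nu}.$$
If $\tau_0$ is a multiple root of $g$, let $B$ be its multiplicity. Otherwise let $B=\deg g$. In both cases $B\ge2$ and $\partial_t^BG_0(y_1^0,t^0)\ne0$.

**Lemma 8.** *Let $G$ and $\Psi$ be sufficiently close in $C^\infty$ to $G_0$ and $by_1^m$. Let $a$ be supported sufficiently near $(y_1^0,t^0)$, and let $w>0$ be sufficiently small. For $\Lambda\ge1$ put*
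$$\mu(y)=(ae^{i\Lambda G})\Big(y_1,\frac{y_2-\Psi(y_1)}w\Big).$$
*Then:*

1. $[\mu]_1\lesssim w\Lambda^{-1/B}$.
2. *If $\tau_0$ is not a multiple root of $g$, then $[\mu]_1\lesssim w\Lambda^{-3/(2B)}$.*
3. *$[\mu]_{2/3}\lesssim w\Lambda^{-1/B+\varepsilon}$ for every $\varepsilon>0$.*

*The smallness conditions do not depend on $\varepsilon$.*

*Proof.* By reflection we may assume $y_1^0>0$. Up to a constant, the kernel is
$$K(x)=w\iint e^{i(\Lambda G(y_1,t)+x_1y_1+x_2\Psi(y_1)+x_2wt)}a\,dy_1\,dt.$$
Van der Corput's lemma in $t$ gives part 1.

We claim that, for a large constant $C_1$,
$$|K(x)|\lesssim w|x_2|^{-1/2}\Lambda^{-1/B}\qquad\text{when }|x_2|\ge C_1\Lambda.\tag{7}$$
Put $\zeta=x_1/x_2$ and $\delta=\Lambda/x_2$. The phase is $x_2(\Psi+\zeta y_1+\delta G)+x_2wt$. Unless $\zeta$ is near $-\Psi'(y_1^0)$, integration by parts in $y_1$ suffices.

Otherwise apply stationary phase in $y_1$. It gives a factor $|x_2|^{-1/2}$ and an acceptable error $O(w|x_2|^{-3/2})$. The critical value of $\Psi+\zeta y_1+\delta G$ is
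$$V_0(\zeta)+\delta G(Y(\zeta),t)+\delta^2V_2(\zeta,\delta,t),$$
where $\Psi'(Y(\zeta))=-\zeta$ and $V_2$ has bounded derivatives. For large $C_1$, the $B$-th $t$-derivative of the remaining phase therefore has size $\sim\Lambda$. Van der Corput's lemma proves (7).

*Part 2.* Write $x=\Lambda z$. If $|z_2|\ge C_1$, use (7) and $\frac12+\frac1B\ge\frac3{2B}$. If $|z_2|\le C_1$ and $|z_1|$ is large, integrate by parts in $y_1$. The remaining $z$ form a compact set. So it suffices to show, for each $z$, that $3/(2B)$ is stable for $G_0+z_1y_1+z_2by_1^m$ at $(y_1^0,t^0)$.

In the coordinates $y_1$ and $\tau=ty_1^{-\nu}$, this phase is
$$f(y_1)+y_1^n\big(g(\tau)-g(\tau_0)\big),\qquad f=g(\tau_0)y_1^n+z_2by_1^m+z_1y_1.$$
If $g'(\tau_0)\ne0$, use (S0). Otherwise $g(\tau_0)\neq0$. Then $(y_1^{2-m}f'')'\ne0$ because $n>m$, so $f''$ and $f'''$ do not both vanish. Since $g-g(\tau_0)$ vanishes at $\tau_0$ to an order between $2$ and $B$, Lemma 4 applies.

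*Part 3 when $w\ge1/\Lambda$.* Split $\mu$ smoothly into pieces $\mu_c$ supported where $|y_1-c|\le w^{1/2}$, with $c\in w^{1/2}\mathbb Z$. By (4) and $w^{-\varepsilon}\le\Lambda^\varepsilon$, it suffices to estimate one piece. Make the affine change
$$y_1=c+w^{1/2}X_1,\qquad y_2=\Psi(c)+\Psi'(c)w^{1/2}X_1+wX_2.$$
Its determinant is $w^{3/2}$, and $t=X_2-\frac12\Psi''(c)X_1^2+O(w^{1/2})$ in $C^\infty$. Thus
$$[\mu_c]_{2/3}=w[\tilde ae^{i\Lambda\tilde G}]_{2/3}.$$
Here $\tilde G$ is close to
$$\tilde G_0(X)=G_0(y_1^0,X_2-c_0X_1^2),\qquad c_0=\tfrac12bm(m-1)(y_1^0)^{m-2}\ne0.$$
The amplitude $\tilde a$ is bounded in $C^\infty$ and supported near the arc $\{X_2-c_0X_1^2=t^0,\ |X_1|\le1\}$.

Restrict $X_2-c_0X_1^2-t^0$ to any line through a point of this arc. The result has degree $1$ or $2$, and vanishes at that point to order $1$ or $2$. By the definition of $B$, the restriction of $\tilde G_0$ therefore has a nonzero derivative of order $B$ or $2B$ at the point. By compactness, on a fixed neighbourhood $\Omega$ of the arc,
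$$|\partial_2^B\tilde G|\gtrsim1,\qquad|\partial_e^B\tilde G|+|\partial_e^{2B}\tilde G|\gtrsim1\quad\text{for all unit vectors }e.$$

Let $R\subset\Omega$ be flat for $\Lambda\tilde G/2$. Consider a segment in $R$ whose length $l$ is below a small constant. One of the two directional derivatives, of order $j\in\{B,2B\}$, is bounded below on the whole segment. A $j$-th finite difference then gives $\Lambda l^j\lesssim1$.

Hence $R$ has diameter $O(\Lambda^{-1/(2B)})$, and its vertical sections have length $O(\Lambda^{-1/B})$. So $|R|\lesssim\Lambda^{-3/(2B)}$, and Corollary 7 gives part 3.

*Part 3 when $w<1/\Lambda$.* Put $T=C_1\Lambda$. Split $K=K_0+K_1$, where $K_0=\chi(x_2/T)K$.

For fixed $x_2$, convolution on $\mathbb R$ with $K_1(\cdot,x_2)$ has $L^2$ operator norm $O(w\Lambda^{-1/B})$, by van der Corput's lemma in $t$. Interpolating with (7), its $L^{6/5}\to L^6$ norm is $O(w\Lambda^{-1/B}|x_2|^{-1/3})$. The Hardy–Littlewood–Sobolev inequality in $x_2$ gives the bound $O(w\Lambda^{-1/B})$ for $K_1$.

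Up to a constant, the multiplier of $K_0$ is
$$\mu_0(y)=wT\int(ae^{i\Lambda G})(y_1,t)\,\hat\chi(Tu-Twt)\,dt,\qquad u=y_2-\Psi(y_1).$$
Since $Tw\le C_1$, van der Corput's lemma gives $|\mu_0|\lesssim w\Lambda^{-1/B}\,T(1+T|u|)^{-2}$. The Stein–Tomas theorem for plane curves says that
$$\int|\hat f(y_1,\Psi(y_1)+u)|^2dy_1\lesssim\|f\|_{6/5}^2$$
uniformly in $u$, where $y_1$ ranges over a neighbourhood of $y_1^0$. Apply the Cauchy–Schwarz inequality to $\int\mu_0\hat f_1\overline{\hat f_2}$ and integrate in $u$. This gives $[\mu_0]_{2/3}\lesssim w\Lambda^{-1/B}$. $\square$

## 5. The planar estimate

In this section $d<h$. Write $\Pi=(y_2-by_1^m)^{B_0}\Pi_1$. With the weights $(1,m)$, the polynomial $\Pi_1$ is homogeneous of degree $A_0=(m+1)d-mB_0\ge0$.

For $\nu>0$, let $\mathcal F_\nu$ be the face of $\mathcal N$ on which $\alpha_1+\nu\alpha_2$ is least, and let $\phi^a_\nu$ be its polynomial. Since $\phi^a_m=\Pi(y_1,u+by_1^m)$, the lowest point of $\mathcal F_m$ is the vertex $(A_0,B_0)$. It follows that $B_0\ge2$ and
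$$A_0<d<h\le B_0\le\tfrac{m+1}md\le\tfrac32d.\tag{8}$$
Moreover, $B_0=\frac32d$ exactly when $\Pi=c(y_2-by_1^2)^{B_0}$.

**Lemma 9.**

(a) *$\gamma(\theta)\le\min\{\theta/d,1/h\}$. Equality $\gamma(\theta)=\theta/d$ holds exactly when $\theta\le d/B_0$, and in particular when $\theta\le2/3$.*

(b) *For $\nu>m$, every nonzero real root of $\phi_\nu^a(\pm1,\cdot)$ has multiplicity at most $h$.*

*Proof.* (a) The weight $(1,m)/((m+1)d)$ gives $\gamma(\theta)\le\theta/d$. For $\kappa\in\mathcal W$, put $e=\kappa_2-m\kappa_1\ge0$. The expression in (2) equals
$$\frac\theta d\cdot(m+1)d\kappa_1+\frac1{B_0}\cdot B_0e,$$
and $(m+1)d\kappa_1+B_0e=\kappa\cdot(A_0,B_0)\ge1$. Since $(A_0,B_0)$ is the lowest point of $\mathcal F_m$, equality holds for some $\kappa\in\mathcal W$ with $e>0$. This proves the statement about $\theta/d$.

Next let $\kappa\cdot\alpha=1$ be a supporting line of $\mathcal N$ at $(h,h)$. Then $\kappa_2(B_0-h)\ge\kappa_1(h-A_0)$. Also $h-A_0>m(B_0-h)\ge0$. Hence $\kappa\in\mathcal W$, and
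$$\gamma(\theta)\le1/h-(m+1)(1-\theta)\kappa_1\le1/h.$$
If the principal face is compact, we can take $\kappa_1>0$.

(b) We may assume $\mathcal F_\nu$ is an edge. Its endpoints have ordinates $B''<B'\le B_0<\frac32h$, and the multiplicity is at most $B'-B''$. This is at most $h$ if $B'\le h$ or $B''\ge h$. Otherwise the edge is the principal face, and (N2) applies. $\square$

**Lemma 10.** *For every $z$, the exponent $1/d$ is stable for $\Pi+z\cdot y$ at every point with $y_2\ne by_1^m$.*

*Proof.* By (S0), assume $z=-\nabla\Pi$ at the point.

Suppose $d\ge2$. If $\nabla\Pi\ne0$, Euler's identity for $\partial_1\Pi$ and $\partial_2\Pi$ shows that $\Pi''\ne0$, and (S1) gives $1/2$. If $\nabla\Pi=0$, then $\Pi=0$ by Euler's identity. Its order of vanishing then lies between $2$ and $\deg\Pi_1\le A_0<d$, and (S1) applies again.

Suppose $d<2$. By (8), $\Pi=cy_1^{A_0}(y_2-by_1^m)^2$ with $A_0\in\{0,1\}$. If $A_0=1$ and $y_1=0$, the Hessian is nondegenerate. Otherwise $\partial_2^2\Pi\neq0$ and $z_2\ne0$, and the critical value in $y_2$ is
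$$z_1y_1+z_2by_1^m-\frac{z_2^2}{4c}\,y_1^{-A_0}.$$
If $A_0=0$, its $m$-th derivative is nonzero, and (S2) gives $\frac12+\frac1m\ge\frac{m+1}{2m}=\frac1d$. If $A_0=1$, its second and third derivatives do not both vanish, and (S2) gives $\frac56\ge\frac{m+1}{2m+1}=\frac1d$. $\square$

**Proposition 11.** *There is a neighbourhood $U$ of $0$ such that, for all $a\in C_c^\infty(U)$, $0\le\theta\le1$, $\varepsilon>0$ and $\lambda\ge1$,*
$$[ae^{i\lambda\phi}]_\theta\lesssim\lambda^{-\gamma(\theta)+\varepsilon}.\tag{9}$$
*Under the hypotheses of Theorem 2, this holds with $\varepsilon=0$.*

*Proof.* By Lemma 9(a), the range $\theta<2/3$ follows by interpolation between $0$ and $2/3$. So let $\theta\ge2/3$, let $\lambda$ be large, and put
$$\gamma=\gamma(\theta),\qquad\gamma_*=\min\Big\{\frac1h,\frac{3\theta}{2B_0}\Big\}.$$
By (8) and Lemma 9(a), $\gamma_*\ge\gamma>0$.

**Step 1: decomposition.** Let $\varrho=(y_1^{2m}+y_2^2)^{1/(2m)}$. We will choose small dyadic constants $w_0$ and $s_0$. It suffices to treat $a=\chi(\varrho/s_0)$. Take a dyadic $s_1\sim1/\lambda$ and write
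$$\chi(\varrho/s_0)=\chi(\varrho/s_1)+\sum_{s_1<s\le s_0}\chi_1(\varrho/s),$$
with $s$ dyadic. The first term contributes $O(\lambda^{-(m+1)\theta})=O(\lambda^{-\gamma})$. After rescaling, the term with index $s$ contributes
$$s^{(m+1)\theta}\big[\chi_1(\varrho)e^{i\lambda\phi(sy_1,s^my_2)}\big]_\theta.\tag{10}$$

Choose $\nu_*>m$ so that the highest point of $\mathcal F_{\nu_*}$ has ordinate at least $2$ and its lowest point has ordinate at most $h$. If some compact edge joins an ordinate $\ge2$ to an ordinate $\le1$, take that edge. Otherwise take $\nu_*$ so large that $\mathcal F_{\nu_*}$ is the lowest vertex of $\mathcal N$.

Put $\psi_s(y_1)=s^{-m}\psi(sy_1)$, which tends to $by_1^m$ as $s\to0$, and put $u=y_2-\psi_s(y_1)$. Let $w_s$ be the dyadic number in $[s^{\nu_*-m},2s^{\nu_*-m})$. Insert into (10) the dyadic partition
$$1=\big(1-\chi(u/w_0)\big)+\sum_{w_s<w\le w_0}\chi_1(u/w)+\chi(u/w_s).$$
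The first term gives the *outer piece*. The others give *strip pieces* $\mu_{s,w}$, for $w_s\le w\le w_0$.

**Step 2: the limiting phases on the strips.** Put
$$r=s^mw,\qquad E=E(s,w)=\max_{\alpha\in\mathcal N}s^{\alpha_1}r^{\alpha_2},\qquad G_{s,w}(y_1,t)=E^{-1}\phi^a(sy_1,rt).$$
Then $\mu_{s,w}$ has the form in Lemma 8, with $\Psi=\psi_s$, $G=G_{s,w}$ and $\Lambda=\lambda E$. Its amplitude is bounded in $C^\infty$ and supported where $|y_1|\sim1$ and $|t|\le2$. Unless $w=w_s$, also $|t|\ge1/2$ on the support.

We have $\log r/\log s\in(m,\nu_*]$. So $E$ is attained at a vertex with ordinate in $[2,B_0]$. In particular,
$$E(s,2w)\ge4E(s,w).\tag{11}$$
Also $E\ge s^{A_0+\nu_*B_0}$. Let $c_\alpha$ be the Taylor coefficients of $\phi^a$. For a large fixed $N$, Taylor's formula gives
$$G_{s,w}=\sum_{|\alpha|\le N}c_\alpha\frac{s^{\alpha_1}r^{\alpha_2}}E\,y_1^{\alpha_1}t^{\alpha_2}+O(s)\quad\text{in }C^\infty.$$
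Hence this family is precompact in $C^\infty$.

Let $G_0$ be a limit along a sequence with $s,w\to0$. Pass to a subsequence with $\log r/\log s\to\nu\in[m,\nu_*]$. Then $G_0$ is a polynomial with the following properties.

* All its exponents lie on $\mathcal F_\nu$.
* Its degree in $t$ is at least $2$, because a vertex attaining $E$ survives in the limit.
* Its degree in $t$ is at most $B_0$, because $s^{\alpha_1}r^{\alpha_2}\le wE$ for $\alpha\in\mathcal N$ with $\alpha_2\ge B_0+1$.

So on each half-plane $\pm y_1>0$ we have $G_0=|y_1|^ng(t|y_1|^{-\nu})$, with $2\le\deg g\le B_0$ and $n\ge2\nu>m$.

Let $(y_1^0,t^0)$ be a limit of points in the supports of the amplitudes. We claim that if $\tau_0=t^0|y_1^0|^{-\nu}$ is a root of $g$, its multiplicity is at most $h$.

If $\tau_0\ne0$, then $G_0$ has at least two monomials. This forces $\nu>m$ and $r/s^\nu\to c\in(0,\infty)$. So $G_0$ is a constant multiple of $\phi_\nu^a(y_1,ct)$, and Lemma 9(b) applies.

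If $\tau_0=0$, then eventually $w=w_s$, so $r/s^{\nu_*}\in[1,2]$. Then $G_0$ is a constant multiple of $\phi^a_{\nu_*}(y_1,ct)$ with $c\in[1,2]$. The multiplicity is the ordinate of the lowest point of $\mathcal F_{\nu_*}$, which is at most $h$. This proves the claim.

**Step 3: estimating the strips.** Lemma 8 applies near each limit pair $(G_0,(y_1^0,t^0))$. At a multiple root, interpolating parts 1 and 3 gives the decay exponent $1/B\ge1/h$. Elsewhere, interpolating parts 2 and 3 gives $3\theta/(2B)\ge3\theta/(2B_0)$.

The limit pairs form a compact set, so finitely many of the neighbourhoods from Lemma 8 cover it. If $s_0$ and $w_0$ are small, a partition of unity in $(y_1,t)$ at a fixed small scale therefore gives
$$[\mu_{s,w}]_\theta\lesssim w\,(1+\lambda E)^{-\gamma_*+\varepsilon}.$$
When $\lambda E<1$, we have used Lemma 8 with $\Lambda=1$ and absorbed $e^{i(\lambda E-1)G_{s,w}}$ into the amplitude. The constants $s_0,w_0$ do not depend on $\theta$ or $\varepsilon$.

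Since $E<1$, we can define $\kappa$ by $s=E^{\kappa_1}$ and $r=E^{\kappa_2}$. Then $\kappa\in\mathcal W$ by the definition of $E$. By (2),
$$s^{(m+1)\theta}w=E^{(m+1)\kappa_1\theta+\kappa_2-m\kappa_1}\le E^\gamma.$$
So the strips contribute to (10) at most a constant times
$$\sum_wE^\gamma(1+\lambda E)^{-\gamma_*+\varepsilon}.$$
By (11), this is $O(\lambda^{-\gamma+\varepsilon})$. If $\gamma_*>\gamma$, taking $\varepsilon<\gamma_*-\gamma$ makes it $O(\lambda^{-\gamma})$.

**Step 4: the outer piece.** Keep $w_0$ fixed and decrease $s_0$ if necessary. The outer piece is supported in a fixed compact set disjoint from $\{y_2=by_1^m\}$. Also $s^{-(m+1)d}\phi(sy_1,s^my_2)\to\Pi$ in $C^\infty$.

By Lemma 10 and compactness, with integration by parts for large $z$, the kernel of the outer piece is $O((\lambda s^{(m+1)d})^{-1/d})$. This bound is trivial when $\lambda s^{(m+1)d}<1$. By interpolation with $\theta=0$, the outer piece contributes $O(\lambda^{-\theta/d})=O(\lambda^{-\gamma})$ to (10).

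**Step 5: summation.** There are $O(\log\lambda)$ values of $s$, so (9) follows.

If $\theta<1$ and $\gamma_*>\gamma$, each term (10) is $O(\lambda^{-\gamma})$. Applying (3) to the annuli $\varrho\sim s$ gives (9) with $\varepsilon=0$. This covers the hypotheses of Theorem 2, as follows.

* If $B_0<\frac32d$ and $\theta\ge\frac23$, then $\gamma\le\theta/d<3\theta/(2B_0)$. Also $\gamma<1/h$ by hypothesis.
* If $B_0=\frac32d$, the hypothesis gives $\theta>\frac23=d/B_0$. Lemma 9(a) gives $\gamma<\theta/d=3\theta/(2B_0)$, and again $\gamma<1/h$.
* If $B_0<\frac32d$ and $\theta<\frac23$, note that $\gamma(\frac23)=\frac2{3d}<\frac1{B_0}\le\frac1h$. The first case applies at $\frac23$, and we interpolate with $0$. $\square$

## 6. Proofs of Theorems 1 and 2

### Upper bounds

Estimate (9) also holds when $d=h$. If $h=\infty$, it is trivial. If $h<\infty$, Ikromov and Müller [5] proved that
$$[ae^{i\lambda\phi}]_1\lesssim\lambda^{-1/h}\log(2+\lambda)$$
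for $a$ supported near $0$, and we interpolate with $\theta=0$.

Put $\tilde\varphi(\xi)=\varphi(\xi)-\nabla\varphi(v)\cdot\xi=\xi_3\phi(\xi'/\xi_3)$ near $v$. Let $a_k$ be supported in a small cone about $v$. The low-frequency part of $M_k$ is bounded. By scaling, the dyadic part at frequency $\lambda$ has norm
$$\lambda^{3\theta-k}[a^\lambda e^{i\lambda\tilde\varphi}]_\theta,$$
where the $a^\lambda$ are bounded in $C^\infty$ and supported in the cone, with $\xi_3\sim1$. By Lemma 3 and (9), this is $O(\lambda^{3\theta-k-\gamma(\theta)+\varepsilon})$.

The dyadic sum converges when $k>3\theta-\gamma(\theta)$. Under the hypotheses of Theorem 2 we may take $\varepsilon=0$, and (3) gives boundedness at $k=3\theta-\gamma(\theta)$.

### Lower bounds

Suppose $M_k$ is bounded for an amplitude equal to $\xi_3^{-k}$ for large $\xi$ in some cone about $v$. Let $a\ge0$ be a bump function supported in that cone and equal to $1$ near $v$. Scaling and complex conjugation give
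$$[ae^{it\tilde\varphi}]_\theta\lesssim|t|^{-\sigma}\qquad(|t|\ge1)\tag{12}$$
with $\sigma=3\theta-k$. We show that (12) forces $\sigma\le\gamma(\theta)$.

First suppose $0<\sigma<1$. Then (12) holds for all $t\ne0$. Writing the Gaussian as a Fourier integral, we get
$$\big[a\,e^{-\lambda^2\tilde\varphi^2}\big]_\theta\lesssim\int e^{-t^2/4}|\lambda t|^{-\sigma}dt\lesssim\lambda^{-\sigma}.$$
This multiplier is nonnegative. Test its quadratic form on $f$, where $\hat f$ is an affine copy of a fixed bump function and equals $1$ on a box $T$. Since $\|f\|_p^2\sim|T|^{1-\theta}$, we obtain, for every fixed $C$,
$$\big|\{\xi\in T:\ a(\xi)=1,\ |\tilde\varphi(\xi)|\le C/\lambda\}\big|\lesssim\lambda^{-\sigma}|T|^{1-\theta}.\tag{13}$$

Let $d<h$, and take $\kappa\in\mathcal W$ with $\kappa_1>0$. For small fixed $c$ and large $\lambda$, consider
$$\{\xi_3(y,1):\ |\xi_3-1|\le c,\ |y_1|\le\lambda^{-\kappa_1},\ |y_2-\psi(y_1)|\le\lambda^{-\kappa_2}\}.$$
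By Taylor's formula for $\phi^a$, we have $\tilde\varphi=O(1/\lambda)$ on this set. Its volume is $\sim\lambda^{-\kappa_1-\kappa_2}$, and it lies in a box of volume $\sim\lambda^{-(m+1)\kappa_1}$. So (13) gives
$$\sigma\le\kappa_1+\kappa_2-(1-\theta)(m+1)\kappa_1=(m+1)\kappa_1\theta+\kappa_2-m\kappa_1.$$
Such $\kappa$ are dense in $\mathcal W$, so $\sigma\le\gamma(\theta)$.

Let $d=h$. In any linear coordinates $y$, take $\kappa_1,\kappa_2>0$ with $\kappa\cdot\alpha\ge1$ on $\mathcal N(\phi)$. Use the same set with $\psi=0$. It lies in a box of comparable volume, so (13) gives $\sigma\le\theta(\kappa_1+\kappa_2)$. The infimum over weights and linear coordinates is $\theta/d=\gamma(\theta)$.

Since (12) remains true when $\sigma$ is decreased, this proves $\sigma\le\gamma(\theta)$ whenever $\gamma(\theta)<1$. The only other case is $\theta=h=1$. There, (12) with $\sigma>1$ would give by interpolation the exponent $\sigma/2>\frac12=\gamma(\frac12)$ at $\theta=\frac12$, which we have just excluded.

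Thus $k\ge3\theta-\gamma(\theta)$. This completes the proofs of Theorems 1 and 2. $\square$

## References

1. I. Akramov, I. A. Ikromov, *Sharp estimates for convolution operators associated to hypersurfaces in $\mathbb R^3$ with height $h\le2$*, arXiv:2403.04413.
2. J. Bourgain, C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015), 351–389.
3. I. A. Ikromov, D. I. Ikromova, *On the sharp estimates for convolution operators with oscillatory kernel*, arXiv:2303.06446; J. Fourier Anal. Appl. 30 (2024).
4. I. A. Ikromov, D. Müller, *On adapted coordinate systems*, Trans. Amer. Math. Soc. 363 (2011), 2821–2848.
5. I. A. Ikromov, D. Müller, *Uniform estimates for the Fourier transform of surface carried measures in $\mathbb R^3$ and an application to Fourier restriction*, J. Fourier Anal. Appl. 17 (2011), 1292–1332.
6. I. A. Ikromov, D. Müller, *Fourier Restriction for Hypersurfaces in Three Dimensions and Newton Polyhedra*, Ann. of Math. Studies 194, Princeton, 2016. See also arXiv:1208.6090, §§1–2.
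7. J. Li, *$L^2$ affine Fourier restriction theorems for smooth surfaces in $\mathbb R^3$*, arXiv:2210.15015.
8. J. Li, T. Yang, *Decoupling for smooth surfaces in $\mathbb R^3$*, arXiv:2110.08441.
9. F. Nicola, *Slicing surfaces and the Fourier restriction conjecture*, Proc. Edinb. Math. Soc. 52 (2009).
10. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
11. M. Sugimoto, *Estimates for hyperbolic equations of space dimension 3*, J. Funct. Anal. 160 (1998), 382–407.
12. A. N. Varchenko, *Newton polyhedra and estimates of oscillating integrals*, Funct. Anal. Appl. 10 (1976), 175–196.
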